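# Sharp bounds and global exponential relaxation for the nonlinear voltage–conductance equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou, Perthame, Salort and Zhou proved that the steady state of the linear voltage–conductance equation is bounded and attracts solutions. We treat the nonlinear equation, in which both the drift and the noise depend on the firing rate. For weak coupling, every solution with finite first moment converges exponentially to a unique steady state, and the admissible coupling does not depend on the initial datum. We also prove uniform-in-time bounds on the density and the firing rate up to the exact critical coupling, and the sharp Gaussian bound on steady states.

## 1. Introduction

### 1.1 The model and known results

The density $p(t,v,g)$ of neurons with voltage $v\in(0,V_F)$ and conductance $g>0$ solves
$$\partial_tp+\partial_v(J_vp)=\sigma_E^{-1}\partial_g\big(a\,\partial_gp+(g-g_{\rm in})p\big),\qquad J_v=g(V_E-v)-g_Lv .$$
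There is no flux at $g=0$. The fluxes $J_vp$ at $v=0$ and $v=V_F$ are equal, and both vanish for $g<g_F:=g_LV_F/(V_E-V_F)$. The nonlinearity enters through the firing rate:
$$N(t)=\int_0^\infty (J_vp)(t,V_F,g)\,dg,\qquad g_{\rm in}=g_0+\kappa_1N,\qquad a=a_0+\kappa_2N .$$
Here $0<V_F<V_E$, $\ g_L,\sigma_E,a_0>0$ and $g_0,\kappa_1,\kappa_2\ge0$. The best previous results are the following.

* Perthame and Salort [PS] obtained steady states for $\kappa_1<V_F/V_E$, a priori estimates, and unboundedness of $N$ for strong coupling. They left open the convergence to the steady state for weak coupling.
* For the linear equation, Dou, Perthame, Salort and Zhou [DPSZ] proved that the steady state is in $L^\infty$ and that solutions converge to it, without a rate. Dou, Kong, Xu and Zhou [DKXZ] obtained an exponential rate.
* Fonte Sánchez and Mischler [FM] made the linear rate constructive. They proved ultracontractivity for bounded coefficients, and decay of the steady state faster than any exponential. They also constructed bounded nonlinear solutions when the coupling times a weighted $L^\infty$ norm of the datum is small.
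* Fonte Sánchez, Mischler and Salort [FMS] constructed weak solutions for any coupling, for data with finite entropy and second moment. These solutions were not shown to be bounded.

To my knowledge, convergence for the nonlinear equation has not been proved for any positive coupling.

### 1.2 Formulation on a circle

Replacing $(t,g,N)$ by $(t/\sigma_E,\sigma_Eg,\sigma_EN)$ leaves $\kappa_1,V_E,V_F$ unchanged, so we assume $\sigma_E=1$. Put
$$x=\log\frac{V_E}{V_E-v},\qquad \ell=\log\frac{V_E}{V_E-V_F},\qquad f=(V_E-v)p .$$
Bounds on $f$ and on $p$ are equivalent. Identify $[0,\ell)$ with $\mathbb T=\mathbb R/\ell\mathbb Z$, and let $\Omega=\mathbb T\times(0,\infty)$. With $A=a$ and $B=g_{\rm in}$, the equation becomes
$$\partial_tf+\partial_x(Jf)=\partial_g\big(A\partial_gf+(g-B)f\big),\qquad J=g-b(x),\tag{1}$$
where $b(x)=g_L(e^x-1)$ on $[0,\ell)$. On $\mathbb T$ we have
$$0\le b\le g_F,\qquad b'\le\beta-g_F\delta_0,\qquad \beta:=g_L+g_F.\tag{2}$$

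Write $\langle g\rangle=(1+g^2)^{1/2}$ and $\|h\|=\int_\Omega\langle g\rangle|h|$. The unweighted $L^q$ norm is $\|\cdot\|_q$. A pair $A,B\in L^1_{\rm loc}[0,\infty)$ is *admissible* if $A\ge a_0$ and $B\ge0$. We set $\Gamma=1+A+B$.

A *weak solution* of (1) is a family of functions $f(t)\ge0$, with $\|f(t)\|$ locally bounded, such that
$$\int f(t)\varphi=\int f_0\varphi+\int_0^t\!\!\int f\,\big(J\partial_x\varphi+A\partial_g^2\varphi+(B-g)\partial_g\varphi\big)\tag{3}$$
for all $\varphi\in C_c^2(\overline\Omega)$ with $\partial_g\varphi(x,0)=0$. By a cutoff, compact support can be replaced by boundedness of the first and second derivatives. In particular, mass is conserved and $f$ is narrowly continuous.

The *firing rate* $N=N[f]$ is defined by
$$\ell\int_s^tN=\int_s^t\!\!\int Jf-\bar x(t)+\bar x(s),\qquad \bar x(t):=\int xf(t).\tag{4}$$
A *solution of the nonlinear problem* is a weak solution of mass one, with $0\le N\in L^1_{\rm loc}[0,\infty)$, $A=a_0+\kappa_2N$ and $B=g_0+\kappa_1N$.

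The usual weak formulation with boundary traces, as in [FMS], implies (3) and (4): test it with periodic functions and with $x$. The converse is explained in Section 3.

### 1.3 Results

Let $f_0$ be any probability density with $\|f_0\|<\infty$.

**Theorem 1 (bounds).**

**(a)** For all $\kappa_1,\kappa_2\ge0$ there is a global solution. Every solution satisfies
$$\|\langle g\rangle f(t)\|_\infty+N(t)\le C(T,\|f_0\|)\,t^{-5/2}\quad\text{on }(0,T].$$

**(b)** Let $\kappa_1<\ell$ and let $\kappa_2$ be arbitrary. There is $C$, independent of $f_0$, such that every solution satisfies
$$\|f(t)\|+\|\langle g\rangle f(t)\|_\infty+N(t)\le C\quad\text{for }t\ge t_0:=C(1+\log\|f_0\|).$$

**(c)** The threshold $\ell$ is optimal. If $\kappa_1>\ell$ and $\|f_0\|$ is large enough, then $\int_t^{t+1}N$ grows exponentially. If $\kappa_1=\ell$ and $g_0>g_F$, it tends to infinity for every $f_0$.

**Theorem 2 (global exponential convergence).** There are $\kappa_*,\lambda,C>0$, depending only on $V_E,V_F,g_L,g_0,a_0$, with the following property. If $\kappa_1+\kappa_2\le\kappa_*$, the nonlinear problem has a unique steady state $(f^*,N^*)$. Every solution satisfies, for all $1\le q<\infty$ and $t\ge t_0$,
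$$\|\langle g\rangle(f(t)-f^*)\|_q+\|N-N^*\|_{L^q(t,t+1)}\le Ce^{-\lambda(t-t_0)/q}.$$

**Theorem 3 (steady states).** A steady state exists whenever $\kappa_1<\ell$. For any coupling, every steady state satisfies
$$C^{-1}M(g)\le\operatorname*{ess\,sup}_xf^*(x,g)\le CM(g),\qquad M(g)=e^{-(g-B)^2/2A},$$
where $A,B$ are its coefficients.

Note that $\ell>V_F/V_E$. The case $\kappa_1=\kappa_2=0$ contains both theorems of [DPSZ], because $f\le C_+f^*$ gives $\int(f/f^*-1)^2f^*\le C_+\|f-f^*\|_1$.

We do not prove uniqueness for the nonlinear Cauchy problem; the theorems hold for all solutions. The constant $\kappa_*$ is not explicit, since one step uses compactness.

There are two main tools. The first is an $L^1\to L^\infty$ estimate that depends only on the time integrals of $A$ and $B$. It comes from an interaction functional of the type Bony [B2] used for one-dimensional Boltzmann models. The second is that the dissipation at the reset, whose sign is used in [PS, DPSZ], controls differences of firing rates in $L^2_t$. Combining smoothing with a Harris-type argument follows [FM], and estimating $N$ through a voltage moment follows [PS].

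## 2. Smoothing with integrable coefficients

Let $\rho_\varepsilon\ge0$ be a mollifier on $\mathbb T$ and let $b_\varepsilon=\rho_\varepsilon*b$. By (2),
$$0\le b_\varepsilon\le g_F,\qquad b_\varepsilon'\le\beta-g_F\rho_\varepsilon.\tag{5}$$
A *regular solution* is the solution of (1), with no flux at $g=0$, when $b$ is replaced by $b_\varepsilon$, the pair $(A,B)$ is smooth and admissible, and $0\le f_0\in C_c^\infty(\Omega)$.

Such a solution is nonnegative and smooth up to $g=0$, and all its derivatives decay faster than any exponential in $g$. This is standard. One adds a vanishing viscosity in $x$. The $x$-derivatives satisfy the same boundary condition, so their weighted energy estimates close uniformly in the viscosity. Regularity in $(t,g)$ then follows from one-dimensional parabolic theory.

No constant below depends on $\varepsilon$. Primes on $W$ denote $g$-derivatives.

**Proposition 4.** Let $f$ be a regular solution with $\int_0^T\Gamma\le\Lambda$. Let $W(t,g)$ be smooth, with $W'$ and $\partial_tW'$ bounded, and suppose that
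$$W'(t,0)\ge0,\qquad |W''|\le m,\qquad D:=\partial_tW+(AW'+B-g)W'\le m\Gamma .$$
Then, with $C=C(m,\Lambda,a_0,\ell,g_L)$,
$$\|e^{W(T)}f(T)\|_\infty\le C\,T^{-5/2}\Big(\int_0^TA\Big)^{1/2}\sup_{t\le T}\|e^{W(t)}f(t)\|_1 .$$

*Proof.* Subtracting $(2m+\beta+1)\int_0^t\Gamma$ from $W$, we may assume $D\le-(m+\beta+1)\Gamma$. Put $r^2=\int_0^TA$, so that $a_0T\le r^2\le\Lambda$.

**Step 1: energy estimate.** Let $\psi=e^Wf$ and $E=B-g+2AW'$. Then
$$\partial_t\psi+J\partial_x\psi+E\partial_g\psi-A\partial_g^2\psi=(b_\varepsilon'+1-AW''+D)\psi .$$
For $q\ge2$, the function $u=\psi^q$ therefore satisfies
$$\partial_tu+\partial_x(Ju)+\partial_g(Eu-A\partial_gu)=-\tfrac{4(q-1)}qA|\partial_g\sqrt u|^2+\big[(q-1)(b'_\varepsilon+1)-(q-2)AW''+qD\big]u .$$
The bracket is nonpositive. At $g=0$,
$$Eu-A\partial_gu=-\big((q-1)B+(q-2)AW'\big)u\le0 .$$
Thus, against test functions on $\overline\Omega$,
$$\partial_tu+\partial_x(Ju)+\partial_g(Eu-A\partial_gu)=-\mu,\qquad \mu\ge2A|\partial_g\sqrt u|^2,\tag{6}$$
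where the measure $\mu$ includes the outflow at $g=0$. In particular, $\|\psi(t)\|_q$ is nonincreasing.

Fix $0\le s<t\le T$ and normalise $\int u(s)=1$. Then $\int u\le1$ on $[s,t]$, and $\mu([s,t]\times\overline\Omega)\le1$.

**Step 2: interaction estimate.** Let $K(x)=\frac12-\frac x\ell$ on $(0,\ell)$. On $\mathbb T$ this function is odd and $K'=\delta_0-1/\ell$. Let $\vartheta(z)=z/(1+z^2/r^2)$, so that
$$|\vartheta|\le r,\qquad 0\le z\vartheta\le r^2,\qquad|\vartheta'|\le1,\qquad|z\vartheta'|\le r .$$
A tilde denotes evaluation at $(\tilde x,\tilde g)$. Define
$$I=\iint_{\Omega\times\Omega}K(x-\tilde x)\,\vartheta(g-\tilde g)\,u\tilde u,$$
$$Q(t,x)=\iint(g-\tilde g)\vartheta(g-\tilde g)\,u(t,x,g)\,u(t,x,\tilde g)\,dg\,d\tilde g .$$
When $x=\tilde x$ we have $J-\tilde J=g-\tilde g$. Hence (6) gives
$$\begin{aligned}\frac{dI}{dt}=\int_{\mathbb T}Q&-\frac1\ell\iint(J-\tilde J)\vartheta\,u\tilde u+\iint K\vartheta'(E-\tilde E)\,u\tilde u\\&-2A\iint K\vartheta'\,\partial_gu\,\tilde u-2\iint K\vartheta\,\mu\,\tilde u .\end{aligned}$$
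We bound the integrals over $[s,t]$ of the last four terms.

* The first is at most $\Lambda(r^2+g_Fr)/\ell$.
* The second is at most $(1+2m)\Lambda r$, because $|E-\tilde E|\le(1+2mA)|g-\tilde g|$.
* The third is at most $\int_s^t A\|\partial_gu\|_1\le2\int_s^t A\|\partial_g\sqrt u\|_2\le2r$.
* The fourth is at most $r$.

Since $|I|\le r$, we obtain
$$\int_s^t\!\!\int_{\mathbb T}Q\le Cr.\tag{7}$$

**Step 3: gain of integrability.** At fixed $(t,x)$, put
$$P=\int u\,dg,\qquad H=P/r^2+\int|\partial_g\sqrt u|^2dg .$$
Step 1 gives $\int_s^t\int_{\mathbb T}H\le2/a_0$. Also $\sup_gu\le2\sqrt{PH}$.

If $P>0$, set $d=\frac18\sqrt{P/H}\le r$. Any interval of length $2d$ carries $u$-mass at most $P/2$, and $z\vartheta(z)\ge d^2/2$ for $|z|\ge d$. So $Q\ge P^3/(256H)$, and
$$\int u^{7/5}dg\le P\,(2\sqrt{PH})^{2/5}\le CQ^{2/5}H^{3/5}.$$
Hölder's inequality and (7) give $\int_s^t\int_\Omega u^{7/5}\le Cr^{2/5}$. Since the norms of $\psi$ are nonincreasing,
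$$\|\psi(t)\|_{7q/5}\le\Big(\frac{Cr^{2/5}}{t-s}\Big)^{5/(7q)}\|\psi(s)\|_q,\tag{8}$$
with $C$ independent of $q\ge2$.

**Step 4: Moser iteration.** Apply (8) with $q_j=2(7/5)^j$, $j\ge0$, on consecutive intervals of length $2^{-j-2}t$ filling $[t/2,t]$. Since $\sum_j5/(7q_j)=5/4$ and $\sum_jj/q_j<\infty$,
$$\|\psi(t)\|_\infty\le Cr^{1/2}t^{-5/4}\|\psi(t/2)\|_2\le Cr^{1/2}t^{-5/4}\|\psi(t/2)\|_\infty^{1/2}\|\psi(t/2)\|_1^{1/2}.$$
The finite quantity $Y=\sup_{t\le T}t^{5/2}\|\psi(t)\|_\infty$ thus satisfies $Y\le C(rY\sup_t\|\psi\|_1)^{1/2}$. This proves the claim. ∎

**Corollary 5.** If $\int_0^t\Gamma\le\Lambda$, regular solutions satisfy
$$\|f(t)\|\le C_\Lambda\|f_0\|,\qquad f(t,x,g)\le C_\Lambda\,t^{-5/2}\int_\Omega e^{-|e^tg-\tilde g|}f_0(\tilde x,\tilde g)\,d\tilde x\,d\tilde g.\tag{9}$$

*Proof.* The first bound follows by testing with $\langle g\rangle$. For $z\ge0$, let
$$\omega_z(\xi)=\operatorname{sech}(\xi-z)+\operatorname{sech}(\xi+z),\qquad W(s,g)=\log\omega_z(e^sg).$$
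We have $\omega_z'(0)=0$, $\ |\omega_z'|,|\omega_z''|\le\omega_z$ and $\partial_sW=gW'$. So Proposition 4 applies uniformly in $z$. Moreover,
$$\frac d{ds}\int e^Wf=\int f\,(A\partial_g^2+B\partial_g)e^W\le C\Gamma\int e^Wf .$$
Hence $\omega_z(e^tg)f(t,x,g)\le Ct^{-5/2}\int\omega_zf_0$. Choose $z=e^tg$, and use $\omega_z(z)\ge1$ and $\omega_z(\tilde g)\le4e^{-|z-\tilde g|}$. ∎

## 3. The linear evolution

The next lemma lets us transfer estimates from regular solutions to all weak solutions.

**Lemma 6.** For admissible $(A,B)$ and given $f_0$, there is at most one weak solution.

*Proof.* Normalise the mass to one, and put $\nu_t=\frac12f(t,x,|z|)\,dx\,dz$ on $\mathbb T\times\mathbb R$. Splitting test functions into even and odd parts in $z$ shows that $\nu$ solves the Fokker–Planck equation with generator
$$(|z|-b(x))\partial_x+(B\operatorname{sgn}z-z)\partial_z+A\partial_z^2 .$$

We use the superposition principle [T, Theorem 2.5]. It states that a narrowly continuous curve of probability measures $\nu_t$ on $\mathbb R^d$, solving a Fokker–Planck equation with Borel coefficients in $L^1(\nu_t\,dt)$, is the family of time marginals of a solution of the associated martingale problem. Embedding the cylinder in $\mathbb R^3$, we obtain a continuous process $(X,Z)$ with marginals $\nu_t$.

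Lift $X$ to $\mathbb R$ with $X_0\in[0,\ell)$, and put $G=|Z|$. Since $Z_t\neq0$ for a.e. $t$, Tanaka's formula and Lévy's theorem give
$$\dot X=G-b(X),\qquad dG=(B-G)\,dt+\sqrt{2A}\,dw+dL .$$
Here $w$ is a Brownian motion independent of $(X_0,G_0)$, and $L$ is nondecreasing and increases only when $G=0$. This Skorokhod problem for $G$ has a pathwise unique solution. So $f_0$ determines the joint law of $X_0$ and the path $G$. The conditional law of $X_0$ given $G$ is proportional to $f_0(x,G_0)\,dx$, and has no atoms.

Given two weak solutions, we can therefore realise their processes $X,\tilde X$ with the same $X_0$ and the same $G$. Fix the path $G$. By (2), any two solutions of $\dot y=G-b(y)$ satisfy
$$\frac d{dt}|y-\tilde y|^2\ge-2\beta|y-\tilde y|^2 .$$
Hence solutions with different starting points never meet. For fixed $t$ and rational $\xi$, at most one starting point can then emit both a solution with $y(t)<\xi$ and one with $y(t)>\xi$. So $y(t)$ is determined by $y(0)$, except for countably many starting points. Therefore $X_t=\tilde X_t$ almost surely. ∎

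**Lemma 7.** Let $f_n$ be regular solutions with $\varepsilon_n\to0$, or weak solutions satisfying (9). Suppose that their coefficients converge weakly in $L^1_{\rm loc}[0,\infty)$ to $(A,B)$, and that $\langle g\rangle f_n(0)\rightharpoonup\langle g\rangle f_0$ in $L^1$. Then $\langle g\rangle f_n(t)\rightharpoonup\langle g\rangle f(t)$ in $L^1$ for every $t$. The limit $f$ is the weak solution for $(A,B,f_0)$, and it satisfies (9).

*Proof.* The sequence $\langle g\rangle f_n(0)$ is tight. By (9), for each $t>0$ the sequence $\langle g\rangle f_n(t)$ is uniformly bounded and tight, hence weakly relatively compact in $L^1$.

The coefficients are equi-integrable. So (3) shows that the functions $t\mapsto\int f_n(t)\varphi$ are equicontinuous, first for test functions and then, by density, for all $\varphi\in C_c(\overline\Omega)$. Along a subsequence, $\langle g\rangle f_n(t)$ thus converges weakly for every $t$, and these functions converge locally uniformly in $t$.

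This allows passage to the limit in the terms of (3) containing $A_n$ and $B_n$. For the transport term, use that $b_{\varepsilon_n}\to b$ boundedly almost everywhere. The bounds (9) pass to the limit, and Lemma 6 gives convergence of the whole sequence. ∎

Approximating the coefficients and the datum shows that the weak solution exists and satisfies (9). By uniqueness and linearity, it defines an evolution family $U(t,s)$ on $\{\|h\|<\infty\}$. These operators preserve positivity and mass, and are contractions in $L^1$.

We next check that (4) defines a function $N\ge0$. Let $\mathcal N(t)$ be $1/\ell$ times the right side of (4) with $s=0$. It is continuous. Take $\zeta$ increasing from $0$ to $1$ on $[0,\ell]$, with $\zeta'\in C_c^\infty(0,\ell)$. Testing (3) with the periodic function $\zeta-x/\ell$ gives
$$\mathcal N(t)-\mathcal N(s)=\int_s^t\!\!\int J\zeta'f-\int\zeta f(t)+\int\zeta f(s).\tag{10}$$
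For $s>0$, let $\zeta'$ concentrate at $x=0^+$. By (9) and conservation of mass,
$$0\le\mathcal N(t)-\mathcal N(s)\le\int_s^t\!\!\int_0^\infty g\,\operatorname*{ess\,sup}_xf\,dg\,d\tau .$$
So $\mathcal N$ is absolutely continuous and $N=\mathcal N'\ge0$.

Splitting $h$ into positive and negative parts, we conclude from (9) that
$$\|U(t,s)h\|\le C\|h\|,\qquad \|\langle g\rangle U(t,s)h\|_\infty+\big|N[U(\cdot,s)h](t)\big|\le\frac{C\|h\|}{(t-s)^{5/2}}.\tag{11}$$
**The constant depends on the coefficients only through an upper bound for $\int_s^t\Gamma$.**

*Remark.* Weak solutions satisfy the original reset conditions. By (1), the map $x\mapsto Jf$ is continuous on $\mathbb T$ with values in distributions in $(t,g)$. By (11), its value at $x=0$ is a locally bounded function for $t>0$. This function is nonnegative, as a limit from the right. For $g<g_F$ it is also nonpositive, as a limit from the left, so it vanishes there. By (10), its integral in $g$ is $N$.

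## 4. Proof of Theorem 1

Let $\varphi_R=(R^2+g^2)^{1/2}$. It satisfies $\varphi_R'(0)=0$, $\ 0\le\varphi_R'\le1$, $\ 0\le\varphi_R''\le1/R$ and $g\varphi_R'\ge\varphi_R-R$. For a weak solution of mass one, $y_R=\int\varphi_Rf$ therefore obeys
$$y_R'\le A/R+B+R-y_R,\qquad \ell N\le y_R-\bar x',\qquad 0\le\bar x\le\ell.\tag{12}$$

**(a)** For $\tau>0$, solve the delayed problem
$$A=a_0+\kappa_2N_\tau(t-\tau),\qquad B=g_0+\kappa_1N_\tau(t-\tau),$$
where $N_\tau$ is the firing rate, extended by zero to $t<0$. This is a succession of linear problems. By (12),
$$\int_0^tN_\tau\le1+\frac1\ell\int_0^ty_1,\qquad y_1(t)\le\|f_0\|+C(1+t)+C\int_0^ty_1 .$$
Gronwall's lemma bounds $y_1$ and $\int_0^T\Gamma$ uniformly in $\tau$. Then (11) gives the estimate in (a). The same computation with $\tau=0$ gives it for every solution of the nonlinear problem.

In (10), take $s=0$ and $\zeta$ supported in $(\ell-\eta,\ell]$. For $t\le1$ this gives
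$$\int_0^tN_\tau\le C_\eta t+\int_{\{x>\ell-\eta\}}f_0 .$$
Together with $N_\tau\le Ct^{-5/2}$, this shows that $(N_\tau)$ is equi-integrable on bounded intervals. Along a sequence $\tau\to0$, both $N_\tau$ and $N_\tau(\cdot-\tau)$ converge weakly to the same $N$. Lemma 7 lets us pass to the limit in (3) and (4), which gives a solution.

**(b)** Choose $R\ge1$ such that $\eta:=(\kappa_1+\kappa_2/R)/\ell<1$. By (12),
$$(y_R+\eta\bar x)'\le C-(1-\eta)y_R\le C'-(1-\eta)(y_R+\eta\bar x).$$
Hence
$$\|f(t)\|+\int_t^{t+1}N\le C+C\|f_0\|e^{-(1-\eta)t}.$$
For $t\ge(1-\eta)^{-1}\log\|f_0\|$, the right side is bounded independently of $f_0$. Apply (11) on $[t,t+1]$. The constants are uniform for $\kappa_1+\kappa_2\le\ell/2$, since we may then take $R=1$.

**(c)** Let $y_0=\int gf$ and $\eta=\kappa_1/\ell$. Test with $\varphi_R$, discard the nonnegative diffusion term, and let $R\to0$. This gives $y_0'\ge B-y_0$ in distributions. By (4), $\ell N\ge y_0-g_F-\bar x'$. Therefore
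$$(y_0+\eta\bar x)'\ge g_0-\eta g_F+(\eta-1)y_0 .$$
Since $\bar x$ is bounded, $y_0$ grows exponentially if $\eta>1$ and $y_0(0)$ is large. It grows at least linearly if $\eta=1$ and $g_0>g_F$. Finally, $\ell\int_t^{t+1}N\ge\int_t^{t+1}y_0-g_F-\ell$. ∎

## 5. Perturbation of the coefficients

In this section $(\bar A,\bar B)$ is a constant admissible pair with semigroup $S(t)$, and $(A,B)$ is a bounded admissible pair with evolution family $U$. Put
$$\delta(t)=|A(t)-\bar A|+|B(t)-\bar B|,\qquad |h|_k=\|\langle g\rangle^kh\|_2 .$$
By the Cauchy–Schwarz inequality, $\|h\|_1\le C|h|_1$ and $\|h\|\le C|h|_2$.

**Lemma 8.** In the following estimates, $C$ depends on $T$ and on an upper bound for the coefficients.

**(i)** If $\|h\|+|h|_1<\infty$, then $|U(T,0)h-S(T)h|_1\le C\|\delta\|_\infty|h|_1$.

**(ii)** Let $\bar f$ be an invariant density of $S$ with $|\bar f|_2<\infty$, and let $\bar N$ be its firing rate. Then
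$$\sup_{t\le T}\|U(t,0)\bar f-\bar f\|+\big\|N[U(\cdot,0)\bar f]-\bar N\big\|_{L^2(0,T)}\le C\|\delta\|_{L^2(0,T)}|\bar f|_2 .$$

*Proof.* Let $f$ and $F$ be smooth, rapidly decaying solutions with the same $b_\varepsilon$, and with coefficients $(A,B)$ and $(\bar A,\bar B)$ respectively. Their difference $u=f-F$ satisfies
$$\partial_tu+\partial_x(Ju)=\partial_g\big(A\partial_gu+(g-B)u+(A-\bar A)\partial_gF-(B-\bar B)F\big),$$
and the total $g$-flux vanishes at $g=0$.

Multiply by $2\langle g\rangle^{2k}u$, with $k=1$ or $2$, and integrate. Transport contributes $\int b_\varepsilon'\langle g\rangle^{2k}u^2$. The drift contributes $-B\int u(x,0)^2dx\le0$ and terms bounded by $C|u|_k^2$. By (5) and Young's inequality,
$$\frac d{dt}|u|_k^2+a_0|\partial_gu|_k^2+g_F\int\rho_\varepsilon\langle g\rangle^{2k}u^2\le C|u|_k^2+C\delta^2\big(|F|_k^2+|\partial_gF|_k^2\big).\tag{13}$$
The same computation for $F$ alone gives
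$$\sup_{[0,T+1]}|F|_k^2+\int_0^{T+1}|\partial_gF|_k^2\le C|F(0)|_k^2.\tag{14}$$
With $k=1$ and equal data, (13) and (14) give (i) for regular solutions. The general case follows by approximating the positive and negative parts of $h$, mollifying $(A,B)$, and using Lemma 7.

For (ii) we need approximations of $\bar f$ whose $g$-derivatives are bounded at every time. We obtain them by averaging in time. Take $0\le\phi_n\in C_c^\infty(\Omega)$ with $|\phi_n-\bar f|_2\to0$, and take $\varepsilon_n\to0$. Let $\tilde F_n$ be the regular solution for $(\bar A,\bar B)$ with datum $\phi_n$. Then
$$F_n(t)=\int_t^{t+1}\tilde F_n(s)\,ds$$
solves the same equation. By (14),
$$\sup_{t\le T}\big(|F_n(t)|_2^2+|\partial_gF_n(t)|_2^2\big)\le C|\phi_n|_2^2 .$$
By Lemma 7, $\langle g\rangle F_n(t)\rightharpoonup\langle g\rangle\bar f$ in $L^1$ for every $t$.

Let $f_n$ be regular solutions for mollifications of $(A,B)$, with the same $\varepsilon_n$ and with $|f_n(0)-F_n(0)|_2\to0$. By Lemma 7, $u_n=f_n-F_n$ converges in the same weak sense to $U(t,0)\bar f-\bar f$. By (13),
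$$\limsup_n\Big(\sup_{t\le T}|u_n|_2^2+\int_0^T\!\!\int\rho_{\varepsilon_n}\langle g\rangle^4u_n^2\Big)\le C\|\delta\|_{L^2(0,T)}^2|\bar f|_2^2.\tag{15}$$
This bounds the first term in (ii).

For the second term, put $J_n=g-b_{\varepsilon_n}$ and $j_n(t)=\int\rho_{\varepsilon_n}J_nu_n$. Since $J_n^2\langle g\rangle^{-4}\le C\langle g\rangle^{-2}$,
$$j_n^2\le C\int\rho_{\varepsilon_n}\langle g\rangle^4u_n^2 .$$
Test the equation for $u_n$ with the mollified sawtooth $\rho_{\varepsilon_n}*x$, whose derivative is $1-\ell\rho_{\varepsilon_n}$:
$$\ell\int_s^tj_n=\int_s^t\!\!\int J_nu_n-\Big[\int(\rho_{\varepsilon_n}*x)\,u_n\Big]_s^t .$$
Comparison with (4) shows that $j_n\rightharpoonup N[U(\cdot,0)\bar f]-\bar N$ in $L^2(0,T)$. Now (15) completes the proof. ∎

The next lemma is a weak form of the known linear convergence [DKXZ, FM]. We include a short proof.

**Lemma 9.** The quantity $\alpha(t):=\sup\{\|S(t)h\|_1:\ \|h\|\le1,\ \int h=0\}$ tends to $0$ as $t\to\infty$.

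*Proof.* Applying (12) with $R=1$ to positive and negative parts gives
$$\|U(t,s)h\|\le e^{-(t-s)}\|h\|+\|\Gamma\|_\infty\|h\|_1,\tag{16}$$
and likewise for $S$.

In the region $t>0$, $0<x<\ell$, $g>0$, equation (1) with constant $(\bar A,\bar B)$ satisfies Hörmander's bracket condition [H]. Bounded families of solutions are therefore bounded in $C^\infty_{\rm loc}$ there. With (11), this shows that $S(1)$ maps $\|\cdot\|$-bounded sets to relatively compact subsets of $L^1$. Since $S(t)$ is an $L^1$ contraction, it suffices to prove $\|S(t)h\|_1\to0$ for each fixed $h$ of mean zero.

Suppose instead that $\|S(t)h\|_1$ decreases to $c>0$. By (16) and compactness, the orbit has an $L^1$ limit point $h_\infty$ as $t\to\infty$, with $\|h_\infty\|<\infty$. It has mean zero, and $\|S(t)h_\infty\|_1=c$ for all $t$. The solutions $f_\pm=S(t)(h_\infty)_\pm$ each have mass $c/2$. So $\|f_+-f_-\|_1=c$ forces $f_+f_-=0$.

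We use Bony's strong maximum principle [B1]. Interior zeros of a smooth nonnegative solution propagate along $\pm\partial_g$, and along the forward flow of $-\partial_t-J\partial_x+(g-\bar B)\partial_g$. Suppose $f_\pm$ vanishes at an interior point $(1,x_1,g_1)$. Moving first to a large value of $g$, we reach any $x\in(0,x_1)$ at times arbitrarily close to $1$. By continuity, $f_\pm(1,x,g)=0$ for all $x\in(0,x_1]$ and all $g>0$.

Since $f_\pm(1)$ has positive mass, it is therefore strictly positive for all $x$ close to $\ell$. This contradicts $f_+f_-=0$. ∎

**Proposition 10.** Given $(\bar A,\bar B)$, there are $\delta_0,\lambda_0,C>0$ such that $\|\delta\|_\infty\le\delta_0$ implies
$$\|U(t,s)h\|\le Ce^{-\lambda_0(t-s)}\|h\|\qquad\text{whenever }\int h=0 .$$

*Proof.* Assume $\delta_0\le1$, $s=0$ and $\|h\|=1$. By (11), $h_1=U(1,0)h$ satisfies $\|h_1\|+|h_1|_1\le C$. Lemmas 8(i) and 9 give
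$$\|U(1+T,0)h\|_1\le C\alpha(T)+C_T\delta_0 .$$
By (16), $\|U(1+T,0)h\|\le C$ uniformly in $T$. A second use of (16) gives
$$\|U(1+2T,0)h\|\le Ce^{-T}+C\alpha(T)+C_T\delta_0 .$$
Choose $T$, and then $\delta_0$, so that the right side is at most $1/2$. The same bound holds from any starting time, so we can iterate. ∎

## 6. Proof of Theorem 3

Let $(A,B)$ be constant, with semigroup $S$. By Proposition 10 and (16), $S(t)f_0$ is Cauchy for $\|\cdot\|$ as $t\to\infty$. So there is an invariant probability density $\bar f$ with $\|\bar f\|<\infty$. It is unique, again by Proposition 10.

Testing (3) with functions of $g$ gives
$$\int_{\mathbb T}\bar f\,dx=M/Z_0,\qquad Z_0=\int_0^\infty M\ge\tfrac12\sqrt{2\pi A}.$$
This proves the lower bound.

For the upper bound, truncate and mollify $\bar f$ to obtain data $0\le\phi_n\in C_c^\infty(\Omega)$ with $\|\phi_n-\bar f\|\to0$ and $\int\phi_n\,dx\le2M/Z_0$. Let $f_n$ be the corresponding regular solutions, with $\varepsilon_n\to0$. The marginal $\int f_n\,dx$ solves a one-dimensional Fokker–Planck equation with steady state $M$. By the maximum principle it stays below $2M/Z_0$.

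For $\theta_1\ge0$, put
$$\theta(t)=\theta_1e^{t-1},\qquad W(t,g)=\theta\,(g-B)-A\theta^2/2 .$$
Then $W'\ge0$, $W''=0$ and $D=0$. So Proposition 4 applies with $m=0$, **uniformly in $\theta_1$**. Moreover $e^WM=e^{-(g-B-A\theta)^2/2A}$, which gives $\|e^Wf_n(t)\|_1\le4$. Taking $T=1$ and letting $n\to\infty$, we obtain
$$\bar f(x,g)\le C\exp\big(-\theta_1(g-B)+A\theta_1^2/2\big)\qquad\text{for all }\theta_1\ge0 .$$
For $g\ge B$, the choice $\theta_1=(g-B)/A$ gives $\bar f\le CM$. For $g<B$, take $\theta_1=0$ and use $M(g)\ge M(0)$. The constant is uniform for bounded admissible $(A,B)$.

It remains to find a nonlinear steady state. For $\nu\ge0$, let $\bar f_\nu$ be the invariant density for $(a_0+\kappa_2\nu,\ g_0+\kappa_1\nu)$. Its firing rate is $\Phi(\nu)=\ell^{-1}\int J\bar f_\nu\ge0$. The Gaussian bound, weak compactness and uniqueness of $\bar f_\nu$ show that $\Phi$ is continuous. The explicit marginal gives
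$$\Phi(\nu)\le\ell^{-1}\big(g_0+\kappa_1\nu+\sqrt{a_0+\kappa_2\nu}\big).$$
If $\kappa_1<\ell$, then $\Phi(\nu)<\nu$ for large $\nu$, so $\Phi$ has a fixed point. ∎

## 7. Proof of Theorem 2

Let $\kappa=\kappa_1+\kappa_2\le\ell/2$. All constants in this section are independent of $\kappa_1$, $\kappa_2$ and $f_0$. Let $(f^*,N^*)$ be a steady state, and let $(f,N)$ be any solution. Shift time so that $t_0$ becomes $0$. Theorem 1(b), applied to $f$ and to $f^*$, and the Gaussian bound give
$$\|f(t)\|+\|\langle g\rangle f(t)\|_\infty+N(t)+\|\langle g\rangle f^*\|_\infty+|f^*|_2+N^*\le C_0\qquad(t\ge0).\tag{17}$$

Let $U$ be the linear evolution family with the coefficients of $f$. These differ from $(a_0,g_0)$ by at most $\kappa C_0$. For small $\kappa$, Proposition 10 with $(\bar A,\bar B)=(a_0,g_0)$ therefore applies to $U$.

Put
$$h=f-f^*,\qquad r_s(t)=U(t,s)f^*-f^*,\qquad d_j=\|N-N^*\|_{L^2(j,j+1)} .$$
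Both $h(t)$ and $r_s(t)$ have mean zero. By Lemma 6, $f(t)=U(t,s)f(s)$, so
$$h(t)=U(t,s)h(s)+r_s(t).\tag{18}$$

The coefficients of $f$ and $f^*$ differ by $\delta=\kappa|N-N^*|$. Lemma 8(ii) gives $\|r_j(t)\|\le C\kappa d_j$ for $j\le t\le j+1$. Iterating (18), we find
$$h(n)=U(n,0)h(0)+\sum_{j<n}U(n,j+1)\,r_j(j+1).$$
By Proposition 10,
$$\|h(n)\|\le Ce^{-\lambda_0n}+C\kappa\sum_{j<n}e^{-\lambda_0(n-j)}d_j.\tag{19}$$

For $n\ge1$, take firing rates in (18) with $s=n-1$ and $t\in[n,n+1]$. Since $1\le t-s\le2$, estimate (11) applies to the first term. Lemma 8(ii) with $T=2$ applies to the second. Thus
$$d_n\le C\|h(n-1)\|+C\kappa(d_{n-1}+d_n).$$
Combining this with (19) and $d_0\le C_0$, we get, for all $n\ge0$,
$$d_n\le Ce^{-\lambda_0n}+C\kappa\sum_{j\le n}e^{-\lambda_0(n-j)}d_j .$$

Set $\lambda=\lambda_0/2$ and $D_n=\max_{j\le n}e^{\lambda j}d_j$. Summing the geometric series gives $D_n\le C+C_1\kappa D_n$. Choose $\kappa_*$ so that also $C_1\kappa_*\le1/2$. Then $d_n\le Ce^{-\lambda n}$. By (19) and (18),
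$$\|f(t)-f^*\|+\|N-N^*\|_{L^2(t,t+1)}\le Ce^{-\lambda t}.$$
Interpolation with the $L^\infty$ bounds in (17) gives the stated estimate for every $1\le q<\infty$. Applying it to a second steady state shows that $f^*$ is unique. ∎

## References

[B1] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969), 277–304.

[B2] J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace*, Journées Équations aux dérivées partielles (1987).

[DKXZ] X. Dou, F. Kong, W. Xu, Z. Zhou, *A voltage-conductance kinetic system from neuroscience: probabilistic reformulation and exponential ergodicity*, arXiv:2305.03992.

[DPSZ] X. Dou, B. Perthame, D. Salort, Z. Zhou, *Bounds and long term convergence for the voltage-conductance kinetic system arising in neuroscience*, arXiv:2202.12539.

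[FM] C. Fonte Sánchez, S. Mischler, *On the Voltage-Conductance kinetic equation*, arXiv:2408.02471.

[FMS] C. Fonte Sánchez, S. Mischler, D. Salort, *Existence of solutions to the Voltage-Conductance kinetic equation in a general conductivity regime*, arXiv:2607.22112.

[H] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.

[PS] B. Perthame, D. Salort, *On a voltage-conductance kinetic system for integrate and fire neural networks*, Kinet. Relat. Models 6 (2013), 841–864.

[T] D. Trevisan, *Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients*, Electron. J. Probab. 21 (2016), no. 22.
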